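# A short proof of Goto's unobstructedness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that a geometric structure defined by closed differential forms has unobstructed deformations if its deformation complex is elliptic and the second cohomology of that complex injects into de Rham cohomology. We derive this from the chain rule and the inverse function theorem, with no commutator calculus, recursion or majorant series. Ellipticity is needed in only one degree.

## 1. The theorem

Let $V=\mathbb R^n$ and fix degrees $p_1,\dots,p_l$. Write $\Lambda^{p+j}=\bigoplus_i\Lambda^{p_i+j}V^*$, and use the same symbol for the corresponding bundle on a manifold. Complex forms are regarded as pairs of real forms. Let $\mathcal O\subset\Lambda^p$ be an orbit of $GL(V^*)$. For $\phi\in\mathcal O$ put
$$
E^k(\phi)=\operatorname{span}\{\eta\wedge\iota_v\phi:\ \eta\in\Lambda^kV^*,\ v\in V\}\subset\Lambda^{p+k-1}.
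$$
The element $\theta\otimes v$ of $\operatorname{End}V^*$ acts on forms as the derivation $\theta\wedge\iota_v$. From this and the definition,
$$
E^1(\phi)=(\operatorname{End}V^*)\cdot\phi=T_\phi\mathcal O,\qquad V^*\wedge E^1(\phi)\subset E^2(\phi),\qquad E^k(g\phi)=gE^k(\phi). \tag{1}
$$

Let $X$ be a compact $n$-manifold without boundary. An *$\mathcal O$-structure* is a section $\Phi$ of the subbundle of $\Lambda^p$ with fibre $\mathcal O$. It determines vector bundles $E^k=E^k(\Phi)$.

Suppose $\Phi$ is smooth and closed. Diffeomorphisms carry $\mathcal O$-structures to $\mathcal O$-structures, so $d\iota_v\Phi=\mathcal L_v\Phi$ is a section of $E^1$ for every vector field $v$. By the Leibniz rule we obtain Goto's complex of smooth sections
$$
\Gamma(E^0)\xrightarrow{d}\Gamma(E^1)\xrightarrow{d}\Gamma(E^2)\xrightarrow{d}\cdots.
$$
Consider two conditions.

**(E)** For every nonzero covector $\xi$, the sequence $E^0\xrightarrow{\xi\wedge}E^1\xrightarrow{\xi\wedge}E^2$ is exact at $E^1$.

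**(I)** The map from the second cohomology of this complex to $\bigoplus_iH^{p_i+1}_{\mathrm{dR}}(X)$ is injective. Equivalently, every exact form in $\Gamma(E^2)$ belongs to $d\,\Gamma(E^1)$.

Goto calls $\mathcal O$ *elliptic* if the symbol sequence is exact at every $E^k$ with $k\ge1$ ([G1]; $k=1,2$ in [G2]). Every elliptic orbit therefore satisfies (E).

Write $W^r$ for the Sobolev space of sections with $r$ derivatives in $L^2$, and fix an integer $s>n/2+2$.

**Theorem.** *Let $\Phi$ be a smooth closed $\mathcal O$-structure satisfying* (E) *and* (I). *For every closed $\alpha\in W^s(E^1)$ there is a real analytic curve $\Phi_t$, $|t|<\varepsilon$, of closed $\mathcal O$-structures of class $W^s$ with*
$$
\Phi_0=\Phi,\qquad \frac{d}{dt}\Big|_{t=0}\Phi_t=\alpha .
$$
*If $\alpha$ is smooth, the curve can be chosen so that $\Phi_t(x)$ is smooth in $(t,x)$.*

This contains Goto's criterion [G1, Theorem 1-5], in both its smooth and its Sobolev form, and the regularity statement [G1, Theorem 3-3-1]. The stabiliser of a point of $\mathcal O$ need not be compact.

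### Previous work

Unobstructedness is due to Bogomolov, Tian and Todorov for hyperkähler and Calabi–Yau manifolds [Bo, Ti, To], and to Joyce for $G_2$ and $\mathrm{Spin}(7)$ structures [J]. Joyce, Hitchin [H] and Nordström [N] use the implicit function theorem together with arguments specific to each geometry.

Goto's criterion reduces all these cases to the linear problem of checking its hypotheses, which is treated in [G1, §§4–7]. The present note concerns the criterion itself. I know of three treatments of the general theory.

* **Goto [G1, §§2–3], [G2]** constructs a formal solution order by order. To show that each obstruction lies in $E^2$, he introduces a generalised Nijenhuis tensor and derives a formula for the obstruction in iterated commutators. He then proves convergence by Kodaira–Spencer majorants.
* **Goto [G3]** extends the power series method to generalised geometry. There the algebraic input is that $e^{-a}\circ d\circ e^{a}$ belongs to a class of "Clifford–Lie operators", which is shown to be stable under commutators with $a$.
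* **Papayanov [P]** obtains formal unobstructedness from the Fiorenza–Manetti $L_\infty$-structure on a mapping cone. He refers to Goto for convergence.

### What is new

The contribution is the proof. We first solve the weaker equation
$$
d\Phi_t\perp d\,\Gamma(E^1)
$$
by the analytic inverse function theorem, so convergence is automatic. By the chain rule and (I), the first nonzero Taylor coefficient of $d\Phi_t$ would lie in $d\,\Gamma(E^1)$. It would then be orthogonal to itself. No obstruction is ever computed.

The proof uses exactness of the symbol sequence only at $E^1$. Section 5 records two further consequences of the method: the closed structures form a Hilbert submanifold near $\Phi$, and a Sobolev version of the criterion holds without any ellipticity.

Solving a projected equation first is Kuranishi's device [K]. The insight that the obstructions vanish because they are exact and lie in $E^2$ is Goto's. The pointwise fact behind the Lemma below is familiar from the theory of intrinsic torsion [S]. No result of [G1, G2, G3, P] is used.

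## 2. Standard tools

We use the Sobolev embedding and multiplication theorems. In particular, $W^s$ is closed under products and embeds in $C^{2,\mu}$ for some $\mu>0$. We also use three textbook facts.

**(A) Inverse function theorem** [BT, Ch. 4]. A real analytic map between Banach spaces whose derivative at a point is an isomorphism has a real analytic local inverse there.

**(B) Linear elliptic theory** [LM, Ch. III, §5]. Let $P$ be a second order elliptic operator on $X$ with smooth coefficients, and let $r\geq 2$. If $Pv\in W^{r-2}$, then $v\in W^r$. The kernel of $P$ is finite dimensional and consists of smooth sections. If $P$ is formally self-adjoint and $h$ is the $L^2$ projection onto its kernel, then $P+h:W^r\to W^{r-2}$ is an isomorphism.

**(C) Elliptic regularity** [M, Ch. 6]. A $C^{2,\mu}$ solution of a smooth second order quasilinear system is smooth if the system is elliptic along that solution.

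## 3. The leading coefficient

**Lemma.** *Let $\Phi$ be an $\mathcal O$-structure of class $W^s$. Let $a_t$ be an analytic curve in $W^s(\operatorname{End}T^*X)$ with $a_0=0$, and write $\Phi_t=e^{a_t}\Phi=\sum_j t^j\phi_j$. If $d\phi_j=0$ for all $j<k$, then $d\phi_k$ takes values in $E^2(\Phi)$.*

*Proof.* In local coordinates $\Phi_t$ is a $C^1$ map into $\mathcal O$, so its partial derivatives are tangent to $\mathcal O$. By (1),
$$
d\Phi_t=\sum_i dx^i\wedge\frac{\partial\Phi_t}{\partial x^i}\ \in\ E^2(\Phi_t)=e^{a_t}E^2(\Phi).
$$
Thus $t^{-k}e^{-a_t}d\Phi_t$ takes values in $E^2(\Phi)$ for $t\ne0$. It converges pointwise to $d\phi_k$ as $t\to0$. ∎

## 4. Proof of the Theorem

Choose a Riemannian metric on $X$. Let $\delta_0$ and $\delta$ be the formal adjoints of
$$
d:\Gamma(E^0)\to\Gamma(E^1)\qquad\text{and}\qquad d:\Gamma(E^1)\to\Gamma(\Lambda^{p+1}),
$$
respectively. By (E), the operator $\Box=\delta d+d\delta_0$ on $E^1$ is elliptic. Its kernel consists of closed forms, since $\langle\Box v,v\rangle=\|dv\|^2+\|\delta_0v\|^2$ in $L^2$. Let $h$ be the projection onto this kernel, and set
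$$
R=d\delta_0+h,\qquad L=\Box+h=\delta d+R .
$$
By (B), $L:W^r(E^1)\to W^{r-2}(E^1)$ is an isomorphism for every $r\ge2$. Also $dR=0$. Hence, for $\eta\in W^1(\Lambda^{p+1})$ and $v\in W^3(E^1)$,
$$
\delta\eta=Rv\quad\Longrightarrow\quad\delta\eta=0, \tag{2}
$$
because $\|\delta\eta\|^2=\langle\eta,dRv\rangle=0$. Let $Z\subset W^s(E^1)$ be the Hilbert space of closed sections.

**Step 1: the weaker equation.** The bundle map $\operatorname{End}T^*X\to E^1$, $a\mapsto a\cdot\Phi$, is onto. Choose a smooth linear right inverse $\sigma$. For $u\in W^s(E^1)$,
$$
\Psi(u)=e^{\sigma u}\Phi=\Phi+u+O(\|u\|_{W^s}^2)
$$
is an $\mathcal O$-structure. It depends analytically on $u$, because the exponential series converges in $W^s$. The analytic map
$$
N:W^s(E^1)\to W^{s-2}(E^1),\qquad N(u)=\delta d\Psi(u)+Ru,
$$
satisfies $N(0)=0$ and $DN(0)=L$. By (A), for $z$ in a small open ball $U\subset Z$ about $0$ we may define
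$$
u(z)=N^{-1}(Lz),\qquad F(z)=\Psi(u(z)).
$$
Then $F$ is analytic, $F(0)=\Phi$ and $DF(0)z=z$. Since $Lz=Rz$ for closed $z$, the equation $N(u(z))=Lz$ reads $\delta\,dF(z)=R(z-u(z))$. By (2),
$$
\delta\,dF(z)=0\qquad\text{for all }z\in U. \tag{3}
$$

**Step 2: $F(z)$ is closed.** First let $z\in U$ be smooth, and expand $F(tz)=\sum_j t^j\phi_j$ near $t=0$. Step 1 works in $W^r$ for every $r\ge s$, and by local uniqueness it gives the same germ of a curve. So every $\phi_j$ is smooth.

Suppose some $d\phi_k$ is nonzero, and take the least such $k$. By the Lemma, $d\phi_k\in\Gamma(E^2)$. By (I), $d\phi_k=d\gamma$ for some $\gamma\in\Gamma(E^1)$. By (3), $\delta d\phi_k=0$. Therefore
$$
\|d\phi_k\|^2=\langle d\gamma,d\phi_k\rangle=\langle\gamma,\delta d\phi_k\rangle=0,
$$
a contradiction. So $t\mapsto dF(tz)$ has zero Taylor series at $0$. It is analytic on an interval containing $[0,1]$, and hence $dF(z)=0$.

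By continuity, the same holds for all $z\in U$, because smooth elements are dense in $Z$. Indeed, given $z\in Z$, write $z=Lv$ with $v\in W^{s+2}(E^1)$. Then $w=\delta dv=z-Rv$ is closed, so $\|w\|^2=\langle dv,dw\rangle=0$. Thus $z=Rv$, and it suffices to approximate $v$ by smooth sections.

Consequently $\Phi_t=F(t\alpha)$, for small $|t|$, is the required curve.

**Step 3: smoothness.** Let $\alpha$ be smooth. Then $u_t=u(t\alpha)\in C^{2,\mu}$ solves the quasilinear system
$$
\delta d\Psi(u_t)+d\delta_0u_t=tL\alpha-hu_t ,
$$
whose right side is smooth on $X$. The principal symbol at $x$ depends continuously on $u_t(x)$, and equals that of $\Box$ when $u_t(x)=0$. Choose $\varepsilon>0$ so that, for $|t|<\varepsilon$, the system is elliptic and $DN(u_t):W^s\to W^{s-2}$ is invertible. By (C), each $u_t$ is smooth.

Now $DN(u_t)$ is the sum of $h$ and an elliptic operator with smooth coefficients. By (B) it is therefore also invertible as a map $W^r\to W^{r-2}$, for every $r\ge s$. Apply (A) in $W^r$ at each $u_t$, and use local uniqueness in $W^s$. This shows that $t\mapsto u_t$ is analytic from $(-\varepsilon,\varepsilon)$ into every $W^r$. Hence $u_t(x)$ and $\Phi_t(x)$ are smooth in $(t,x)$. ∎

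## 5. Two complements

Neither of the following is needed for the Theorem.

**Corollary.** *Under the hypotheses of the Theorem, the closed $\mathcal O$-structures of class $W^s$ form, near $\Phi$, a Hilbert submanifold with tangent space $Z$ at $\Phi$. It is parametrised by $F$.*

*Proof.* Fibrewise, $\Psi$ maps a neighbourhood of $0$ in $E^1$ diffeomorphically onto a neighbourhood of $\Phi$ in the orbit. So $\Psi$ is a chart for the manifold of $W^s$ structures, and $z=L^{-1}N(u)$ is a change of coordinates near $0$. We have shown that $dz=0$ implies $d\Psi(u)=0$.

Conversely, if $d\Psi(u)=0$, then $Lz=Ru$, that is, $\delta dz=R(u-z)$. By (2), $\delta dz=0$, and so $dz=0$. ∎

The complex in §1 presupposes that $\Phi$ is smooth. If $\Phi$ is only of class $W^s$, condition (I) is naturally read in Sobolev spaces. In that form it suffices by itself.

**Proposition.** *Let $\mathcal O$ be any orbit and $\Phi$ a closed $\mathcal O$-structure of class $W^s$. Suppose every exact form in $W^{s-1}(E^2)$ belongs to $B=d\,W^s(E^1)$. Then every closed $\alpha\in W^s(E^1)$ is the initial velocity of an analytic curve of closed $\mathcal O$-structures of class $W^s$ starting at $\Phi$.*

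Here $W^r(E^k)$ denotes the closed subspace of $W^r$ forms with values in $E^k(\Phi)$.

*Proof.* Take $\sigma$ to be the right inverse of $a\mapsto a\cdot\Phi$ whose image is orthogonal to the kernel. It is a smooth function of $(x,\Phi(x))$, so it has class $W^s$. Define $\Psi$ and $Z$ as before.

The Lemma, applied to $\Psi(tu)$ with $k=1$, gives $B\subset W^{s-1}(E^2)$. So by hypothesis
$$
B=W^{s-1}(E^2)\cap d\,W^s(\Lambda^p).
$$
This space is closed in $W^{s-1}(\Lambda^{p+1})$, by ordinary Hodge theory. Let $\pi_Z$ and $\pi_B$ be the Hilbert space projections onto $Z$ and $B$. The analytic map
$$
W^s(E^1)\to Z\oplus B,\qquad u\mapsto\big(\pi_Zu,\ \pi_B\,d\Psi(u)\big),
$$
has the invertible derivative $(\pi_Z,d)$ at $0$. Let $u_t$ be the preimage of $(t\alpha,0)$ given by (A), so that $u_t=t\alpha+O(t^2)$.

A first nonzero Taylor coefficient of $d\Psi(u_t)$ would lie in $B$ by the Lemma, and in $\ker\pi_B$ by construction. This is impossible, so $d\Psi(u_t)=0$. ∎
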